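\documentclass[12pt, a4paper, parskip=half, abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\nCalg}{C^{*}\mathbf{Alg}^{\mathrm{nu}}}
\newcommand{\sepa}{\mathrm{sep}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\kk}{\mathrm{kk}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fT}{\mathfrak{T}}
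\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Map}{\mathrm{Map}}
\DeclareMathOperator*{\colim}{colim}

\title{Products in $KK$- and $E$-theory\\ via an Eilenberg swindle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunke and D\"unzinger that $KK$- and $E$-theory preserve countable products of stable $C^*$-algebras. It applies to arbitrary index sets and to all algebras with a properly infinite multiplier algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

Kasparov's $KK$-theory \cite{Kas88} and the $E$-theory of \cite{Hig90}, \cite{CH90} are additive categories of separable $C^*$-algebras. Stable $\infty$-categorical versions were constructed in \cite{LN18}, \cite{BEL}, \cite{Bun24}. Bunke and D\"unzinger \cite{BD26} define both theories on the category of all $C^*$-algebras as Dwyer--Kan localizations
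\[
\ee:\nCalg\to\EE\ ,\qquad \kk:\nCalg\to\KK\ ;
\]
see Definition~\ref{def:loc}. Their main result \cite[Thm.~1.2 and 6.5]{BD26} says that these functors preserve countable products of stable algebras, that is, of algebras $A$ with $A\cong A\otimes\bbK$. The purpose of this note is to give a simpler proof, which also needs fewer hypotheses.

\begin{ddd}
A $C^*$-algebra is called ample if its multiplier algebra contains a sequence of isometries with pairwise orthogonal ranges.
\end{ddd}

Stable algebras are ample. Any product of ample algebras is ample, since the isometries can be chosen factor by factor.

\begin{theorem}\label{thm:main}
Let $I$ be any set and $(A_i)_{i\in I}$ a family of ample $C^*$-algebras. Then the projections exhibit $\ee(\prod_i A_i)$ as a product of the $\ee(A_i)$ in $\EE$, and $\kk(\prod_i A_i)$ as a product of the $\kk(A_i)$ in $\KK$.
\end{theorem}

\begin{kor}\label{cor:main}
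For every set $I$, the functor $(A_i)_{i\in I}\mapsto\prod_i(A_i\otimes\bbK)$ descends to $E$-theory and to $KK$-theory, where it is the categorical product.
\end{kor}

The idea is as follows. A class in $KK(D,B)$ is a homotopy class of homomorphisms $qD\to B\otimes\bbK$, and a family of homomorphisms is a homomorphism into the product. The only obstacle is that a family of homotopies need not be equicontinuous. An Eilenberg swindle shows that its two ends nevertheless define the same class. The comparison map therefore has an explicit inverse: choose representatives and put them together. The same works for asymptotic morphisms.

The proof in \cite{BD26} follows a formal argument of Ramzi--Sosnilo--Winges \cite{RSW25} for localizing motives. It first identifies the localizations with Ind-completions of the separable theories. This involves showing that they are symmetric monoidal, stable and cocomplete, and that $\ee$ and $\kk$ are homological. It then descends the product functor by a universal property and a retract argument, and constructs an adjunction by hand. We need none of these steps. Instead we use the classical cycle pictures directly, and the ordinary product adjunction for ample algebras. From \cite{BD26} we take the definitions, the observation in Lemma~\ref{lem:W}, which we reprove, and the idea of applying \cite[Prop.~7.7.1]{Cis19}. No result of \cite{BD26} is assumed.

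The swindle itself is not new. Proposition~\ref{prop:swindle} is an instance of Higson's theorem that split exact stable functors are homotopy invariant \cite[Thm.~3.2.2]{Hig88}. We prove it in full by a variant of the dyadic argument of Cuntz--Meyer--Rosenberg \cite[Lem.~3.26]{CMR07}; see also \cite[Lem.~7.2.1]{AC}. The point here is to apply it to a functor built from an infinite product. For $K$-theory, compatibility with stabilized products appears in \cite{WY12}. Under the UCT, the groups $KK(D,\prod_n B_n)$ were studied by Dadarlat--Eilers \cite{DE02} and Mart\'inez \cite{Mar26}. The latter obtains the product formula for separable, unital, simple, purely infinite $B_n$. Such algebras are ample, and Proposition~\ref{prop:products} needs no UCT.

Section~\ref{sec:hom} contains the definitions and two elementary rules. In Section~\ref{sec:class} we state the published results on separable algebras that we use, and extend them to all algebras. The swindle is carried out in Section~\ref{sec:swindle}, and the theorem is deduced in Section~\ref{sec:prod}.

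\section{Homological functors}\label{sec:hom}

In this section we recall the definitions from \cite[Sec.~3]{BD26} and fix notation. The two theories are treated simultaneously. In the $E$-case we call every surjection of $C^*$-algebras \emph{admissible}. In the $KK$-case we require a completely positive contractive section. An exact sequence is admissible if its quotient map is.

Products of $C^*$-algebras consist of bounded families, and sums are $c_0$-sums. Equations between morphisms in an $\infty$-category are meant in its homotopy category.

\begin{ddd}\label{def:hom}
A functor $F$ from $\nCalg$ to a cocomplete stable $\infty$-category is homological if it
\begin{enumerate}
\item inverts the inclusions $A\to C([0,1],A)$ of constant functions and the corner inclusions $A\to A\otimes\bbK$ given by rank-one projections,
\item sends $0$ to $0$ and admissible exact sequences to fibre sequences,
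\item preserves countable sums and $\aleph_1$-filtered colimits.
\end{enumerate}
\end{ddd}

\begin{ddd}\label{def:loc}
Let $W$ be the class of homomorphisms inverted by all homological functors, and let $L:\nCalg\to\cL$ be the Dwyer--Kan localization at $W$. In the two cases, this is the functor $\ee:\nCalg\to\EE$ or $\kk:\nCalg\to\KK$.
\end{ddd}

Split exact sequences are admissible, so a homological functor $F$ turns them into direct sum decompositions. The following consequences are standard.

\begin{lem}\label{lem:rules}\mbox{}
\begin{enumerate}
\item If $f,g:A\to B$ have orthogonal ranges, then $F(f+g)=F(f)+F(g)$.
\item If $v$ is an isometry in the multiplier algebra of $B$ and $\Ad(v)(b):=vbv^*$, then $F(\Ad(v))=\id$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $f+g$ is the diagonal $A\to A\times A$ followed by the homomorphism $(a,a')\mapsto f(a)+g(a')$. Since $F(A\times A)\simeq F(A)\oplus F(A)$, this gives the first rule.

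Both corner embeddings $j_1,j_2:B\to M_2(B)$ are inverted by $F$, since their composites with a corner inclusion $M_2(B)\to M_2(B)\otimes\bbK\cong B\otimes\bbK$ are. Put $w:=\mathrm{diag}(v,1)$. From $\Ad(w)j_2=j_2$ we get $F(\Ad(w))=\id$. Now $\Ad(w)j_1=j_1\Ad(v)$ gives the second rule.
\end{proof}

Fix matrix units $(e_{mn})_{m,n\in\nat}$ of $\bbK$ and put $\kappa_A(a):=a\otimes e_{00}$. If $A$ is ample with isometries $(s_n)_{n\in\nat}$, then
\[
\theta_A:A\otimes\bbK\to A\ ,\qquad a\otimes e_{mn}\mapsto s_mas_n^*
\]
is a homomorphism with $\theta_A\kappa_A=\Ad(s_0)$. For a family $(A_i)_{i\in I}$ of ample algebras, write $\kappa:=\prod_i\kappa_{A_i}$ and $\theta:=\prod_i\theta_{A_i}$. Then $\theta\kappa$ is conjugation by an isometric multiplier of $\prod_iA_i$. Hence
\begin{equation}\label{eq:retract}
F(\theta)F(\kappa)=\id\ ,\qquad F(\theta_{A_i})F(\kappa_{A_i})=\id\ .
\end{equation}

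\section{The classical functors}\label{sec:class}

In this section we describe a functor that detects $W$ and whose morphism groups are given by cycles. We use a diagram, natural in the algebra $B$,
\[
\fA B\xleftarrow{\ \pi\ }\fT B\xrightarrow{\ \varepsilon\ }B\ .
\]
In the $KK$-case, both maps are the identity of $B$. In the $E$-case,
\[
\fT B:=C_b([0,\infty),B)\ ,\qquad \fA B:=\fT B/C_0([0,\infty),B)\ ,
\]
$\pi$ is the quotient map, and $\varepsilon$ is evaluation at $0$.

A \emph{cycle} from $D$ to $B$ is a homomorphism $D\to\fA B$. Thus it is an ordinary homomorphism in the $KK$-case and an asymptotic morphism in the $E$-case. A \emph{homotopy} of cycles is a cycle from $D$ to $C([0,1],B)$; being homotopic is an equivalence relation \cite[Ch.~2]{GHT00}. A \emph{test algebra} is Cuntz's algebra $qD_0$ in the $KK$-case, and the suspension $SD_0$ in the $E$-case, where $D_0$ is separable.

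The next theorem lists what we use about the separable theories.

\begin{theorem}\label{thm:input}\mbox{}
\begin{enumerate}
\item There is a functor $h_\sepa:\nCalg_\sepa\to\cH_\sepa$ to a small stable $\infty$-category that satisfies conditions 1 and 2 of Definition~\ref{def:hom}. Every functor from $\nCalg_\sepa$ to a stable $\infty$-category satisfying these conditions factors through it. On passing to the homotopy category it becomes the classical $KK$- or $E$-theory functor.
\item The functor $h_\sepa$ sends countable sums to coproducts.
\item Let $D$ be a test algebra and $B$ separable. Taking the class of a cycle is a bijection from the homotopy classes of cycles from $D$ to $B\otimes\bbK$ onto $KK(D,B\otimes\bbK)$, respectively $E(D,B\otimes\bbK)$. Every object of $\cH_\sepa$ is equivalent to the image of a test algebra.
\end{enumerate}
\end{theorem}

For 1 see \cite[Sec.~7, Cor.~1.3 and Rem.~14.8]{Bun24}. Statement 2 is \cite[Thm.~2.9]{Kas88} and \cite[Prop.~7.1]{GHT00}. Statement 3 is due to Cuntz \cite{Cun87} in the $KK$-case. In the $E$-case it is \cite[Thm.~4.3]{DL94}, applied to a suspension, together with Bott periodicity.

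The category $\nCalg$ is the $\Ind_{\aleph_1}$-completion of $\nCalg_\sepa$. We extend $h_\sepa$ accordingly:
\[
h:\nCalg\to\cH:=\Ind_{\aleph_1}(\cH_\sepa)\ ,\qquad h(B)\simeq\colim_{B'\subseteq B\text{ separable}}h_\sepa(B')\ .
\]
Since $\cH_\sepa$ is stable and has countable coproducts, $\cH$ is stable and presentable. The full inclusion $\cH_\sepa\to\cH$ preserves countable colimits, and its image consists of $\aleph_1$-compact generators \cite[Sec.~5.3.5 and 5.5.1]{Lur09}. For separable $D$ we put
\[
[D,B]:=\pi_0\Map_\cH(h(D),h(B))\cong\colim_{B'\subseteq B\text{ separable}}[D,B']\ .
\]
The terms of this colimit are the classical groups.

\begin{lem}\label{lem:W}
The functor $h$ is homological, and $W$ is the class of maps inverted by $h$.
\end{lem}

\begin{proof}
By construction $h$ preserves $\aleph_1$-filtered colimits. The inclusions, exact sequences and countable sums in Definition~\ref{def:hom} are $\aleph_1$-filtered unions of separable ones of the same kind. For an exact sequence with quotient map $f:B\to Q$, use the restrictions $B'\to f(B')$ to separable subalgebras. In the $KK$-case, fix a section $s$ and use only those $B'$ with $sf(B')\subseteq B'$; these are cofinal by a countable iteration. So $h$ inherits the remaining properties from $h_\sepa$, and in particular it inverts $W$.

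Conversely, the restriction of a homological functor $F$ to separable algebras factors through $h_\sepa$. Extending by $\aleph_1$-filtered colimits, we see that $F$ factors through $h$. Hence every map inverted by $h$ lies in $W$.
\end{proof}

The kernel of $\pi:\fT B\to\fA B$ is contractible, so $h(\pi)$ is invertible. A cycle $\phi$ from a separable algebra $D$ to $B$ thus has a class
\[
\langle\phi\rangle:=h(\varepsilon)\,h(\pi)^{-1}\,h(\phi)\in[D,B]\ .
\]

\begin{lem}\label{lem:cycles}
For a test algebra $D$ and any $B$, the map $\phi\mapsto\langle\phi\rangle$ is a bijection from the homotopy classes of cycles from $D$ to $B\otimes\bbK$ onto $[D,B\otimes\bbK]$.
\end{lem}

\begin{proof}
First let $B$ be separable. By Theorem~\ref{thm:input} we only have to check that $\langle\phi\rangle$ is the usual class of $\phi$. This is clear in the $KK$-case. In the $E$-case, let $D'$ be the pullback of $\phi$ and $\pi$, with its maps $\pi':D'\to D$ and $\phi':D'\to\fT(B\otimes\bbK)$. Then $D'$ is separable, $h(\pi')$ is invertible, and $\langle\phi\rangle h(\pi')=h(\varepsilon\phi')$. The usual class satisfies the same equation, because $\phi'(d)(st)$, $s\in[0,1]$, is a homotopy from the constant cycle $\varepsilon\phi'$ to $\phi\pi'$.

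For general $B$, every cycle or homotopy from $D$ already lives over $B'\otimes\bbK$ for some separable $B'\subseteq B$. Indeed, $D$ is separable, $\fA$ preserves injections, and continuous functions on $[0,\infty)$ have separable range. Now take the colimit over $B'$.
\end{proof}

\section{Products of homotopies}\label{sec:swindle}

In this section we show that $h$ does not distinguish the two ends of a family of homotopies. We first explain why this needs an argument.

\begin{ex}
The shifts $\sigma_sf:=f(\,\cdot+s)$, $s\in[0,\infty]$, contract $Z:=C_0([0,\infty),\bbK)$. For $f_n(t):=e^{-t}\sin(nt)\,e_{00}$, $n\ge1$, we have $\|\sigma_{\pi/2n}f_n-f_n\|\ge e^{-\pi/2n}$. So the path $s\mapsto(\sigma_sf_n)_n$ in $\prod_nZ$ is discontinuous, although the same homotopy is used in every factor. This point is passed over in the proof of \cite[Lem.~6.4]{BD26}. The next proposition also supplies the homotopy invariance required there.
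\end{ex}

\begin{prop}\label{prop:swindle}
Let $(A_i)_{i\in I}$ be a family of ample algebras. Then the evaluations
\[
\ev_0,\ev_1:\prod_iC([0,1],A_i)\to\prod_iA_i
\]
satisfy $h(\ev_0)=h(\ev_1)$.
\end{prop}

\begin{proof}
For nuclear $X$ put $G(X):=h(\prod_i(A_i\otimes X))$. The functor $X\mapsto\prod_i(A_i\otimes X)$ preserves split exact sequences, orthogonal sums of homomorphisms, and conjugations by isometric multipliers. Hence $G$ is split exact and obeys both rules of Lemma~\ref{lem:rules}.

Let $\cJ$ be the set of dyadic intervals $[k2^{-n},(k+1)2^{-n}]\subseteq[0,1]$. Let $Y$ consist of $\cJ$ and the degenerate intervals $[t,t]$, $t\in[0,1]$, topologized by the pair of endpoints. Then $Y$ is compact, the points of $\cJ$ are isolated, and we have an exact sequence
\[
0\to c_0(\cJ)\xrightarrow{\ \iota\ }C(Y)\to C([0,1])\to0\ .
\]
It has three splittings $\lambda,\mu,\rho$, which evaluate a function at the left endpoint, the midpoint and the right endpoint of an interval. By split exactness $G(\iota)$ is a monomorphism, and there is a morphism $x:G(C([0,1]))\to G(c_0(\cJ))$ with
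\[
G(\iota)\,x=G(\lambda)-G(\rho)\ .
\]

Passing from an interval $J$ to its left half $J^-$ or its right half $J^+$ is continuous on $Y$ and fixes the degenerate intervals. The induced endomorphisms $\alpha,\beta$ of $C(Y)$ therefore preserve $c_0(\cJ)$. They satisfy
\[
\alpha\lambda=\lambda\ ,\qquad\alpha\rho=\mu=\beta\lambda\ ,\qquad\beta\rho=\rho\ .
\]
Let $\omega:C(Y)\to\C$ be evaluation at the interval $[0,1]$, so that $\omega\lambda=\ev_0$ and $\omega\rho=\ev_1$. Using the same letters for the restrictions to $c_0(\cJ)$, we obtain
\begin{equation}\label{eq:x}
(G(\alpha)+G(\beta))\,x=x\ ,\qquad G(\omega)\,x=h(\ev_0)-h(\ev_1)\ .
\end{equation}
The first identity is checked after applying $G(\iota)$, where the two terms $G(\mu)$ cancel.

Identify $\bbK$ with the compact operators on $\ell^2(\cJ)$ such that $e_{00}$ corresponds to the interval $[0,1]$. Let $\delta:c_0(\cJ)\to\bbK$ be the diagonal embedding, and let $u,v$ be the isometries of $\ell^2(\cJ)$ given by $J\mapsto J^-$ and $J\mapsto J^+$. Every dyadic interval other than $[0,1]$ is a half of exactly one dyadic interval. Therefore
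\[
\delta=\kappa_\C\,\omega+\Ad(u)\,\delta\,\alpha+\Ad(v)\,\delta\,\beta\ ,
\]
and the three summands have orthogonal ranges. Apply $G$, note that $G(\kappa_\C)=h(\kappa)$, and compose with $x$. The two rules and \eqref{eq:x} give
\[
G(\delta)\,x=h(\kappa)\bigl(h(\ev_0)-h(\ev_1)\bigr)+G(\delta)\,x\ .
\]
Cancel $G(\delta)x$. By \eqref{eq:retract}, $h(\kappa)$ has a left inverse, and the assertion follows.
\end{proof}

\begin{kor}\label{cor:pi}
If the $B_i$ are ample, then $h$ inverts $\prod_i\pi:\prod_i\fT B_i\to\prod_i\fA B_i$.
\end{kor}

\begin{proof}
In the $KK$-case this map is the identity. In the $E$-case it is a surjection with kernel $Z=\prod_iZ_i$, where $Z_i:=C_0([0,\infty),B_i)$ is ample and contractible. The contractions form a homomorphism $Z\to\prod_iC([0,1],Z_i)$ whose ends are $\id_Z$ and $0$. Proposition~\ref{prop:swindle} gives $h(Z)\simeq0$.
\end{proof}

\section{Products in $E$-theory and $KK$-theory}\label{sec:prod}

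We first prove the product formula for $h$ and then transfer it to the localization.

\begin{prop}\label{prop:products}
For every family $(A_i)_{i\in I}$ of ample algebras, the comparison map $h(\prod_iA_i)\to\prod_ih(A_i)$ is an equivalence.
\end{prop}

\begin{proof}
Put $A:=\prod_iA_i$. The objects of $\cH_\sepa$ generate $\cH$, are closed under shifts, and are represented by test algebras. So it suffices to show that
\[
c:[D,A]\to\prod_i[D,A_i]
\]
is bijective for every test algebra $D$.

A family of cycles $\phi_i$ from $D$ to ample algebras $B_i$ is a homomorphism $(\phi_i):D\to\prod_i\fA B_i$. By Corollary~\ref{cor:pi} it has a class
\[
\textstyle\langle(\phi_i)\rangle:=h(\prod_i\varepsilon)\,h(\prod_i\pi)^{-1}\,h((\phi_i))\in[D,\prod_iB_i]\ .
\]
Naturality of $\pi$ and $\varepsilon$ yields the following properties.
\begin{enumerate}
\item[(a)] The $i$-th component of this class is $\langle\phi_i\rangle$.
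\item[(b)] If $\phi$ is a cycle from $D$ to any algebra $B$ and $f=(f_i):B\to\prod_iB_i$ is a homomorphism, then $\langle(\fA(f_i)\phi)\rangle=h(f)\langle\phi\rangle$.
\item[(c)] The class depends only on the homotopy classes of the $\phi_i$. Indeed, a family of homotopies $H_i$ consists of cycles to the ample algebras $C([0,1],B_i)$. The classes of its ends are $h(\ev_0)\langle(H_i)\rangle$ and $h(\ev_1)\langle(H_i)\rangle$, which agree by Proposition~\ref{prop:swindle}.
\end{enumerate}

Given $(x_i)$ in $\prod_i[D,A_i]$, choose cycles $\phi_i$ from $D$ to $A_i\otimes\bbK$ with $\langle\phi_i\rangle=h(\kappa_{A_i})x_i$ and set
\[
\gamma((x_i)):=h(\theta)\,\langle(\phi_i)\rangle\in[D,A]\ .
\]
By Lemma~\ref{lem:cycles} and (c), such cycles exist and the result does not depend on them. By (a) and \eqref{eq:retract} we have $c\gamma=\id$.

Conversely, let $x$ be in $[D,A]$. Choose a cycle $\phi$ from $D$ to $A\otimes\bbK$ with $\langle\phi\rangle=h(\kappa_A)x$. Let $f:A\otimes\bbK\to\prod_i(A_i\otimes\bbK)$ have components $f_i:=\pr_i\otimes\id_\bbK$, so that $f\kappa_A=\kappa$. We may use the cycles $\fA(f_i)\phi$ to compute $\gamma(c(x))$. Then (b) and \eqref{eq:retract} give
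\[
\gamma(c(x))=h(\theta)\,h(f)\,h(\kappa_A)\,x=h(\theta)\,h(\kappa)\,x=x\ .\qedhere
\]
\end{proof}

The transfer uses one general fact \cite[Prop.~7.7.1]{Cis19}: if $\mathcal C$ is a category of fibrant objects with weak equivalences $W$, then for every set $I$ the functor $\mathcal C^I\to(\mathcal C[W^{-1}])^I$ is the Dwyer--Kan localization at $W^I$.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
As in \cite{Uuy13}, $\nCalg$ is a category of fibrant objects, with weak equivalences $W$ and the admissible surjections as fibrations. We check the axioms. The class $W$ satisfies two-out-of-three. Fibrations include the isomorphisms and the maps to $0$, and are closed under composition and pullback. By Lemma~\ref{lem:W}, a fibration is in $W$ exactly when $h$ annihilates its kernel, and pullback does not change the kernel. Finally, any $f:A\to B$ factors as
\[
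A\to\{(a,g)\in A\times C([0,1],B)\mid g(0)=f(a)\}\xrightarrow{(a,g)\mapsto g(1)}B\ .
\]
The first map is a homotopy equivalence. The second has the completely positive contractive section $b\mapsto(0,\,t\mapsto tb)$. We conclude that $L^I:(\nCalg)^I\to\cL^I$ is the localization at $W^I$.

Let $\cA\subseteq\nCalg$ be the full subcategory of ample algebras. The functor $-\otimes\bbK$ takes values in $\cA$, and the natural map $\kappa_A:A\to A\otimes\bbK$ is in $W$. So $-\otimes\bbK$ preserves $W$ and induces an inverse to the inclusion of $\cA$ after localization. The same holds for $I$-th powers. Hence $\cA\to\cL$ and $\cA^I\to\cL^I$ are also the localizations at $W$ and $W^I$.

Since $\cA$ is closed under products, we have the usual adjunction
\[
\Delta:\cA\rightleftarrows\cA^I:\textstyle\prod\ ,
\]
whose counit consists of the projections. The diagonal $\Delta$ preserves weak equivalences, and so does $\prod$ by Proposition~\ref{prop:products} and Lemma~\ref{lem:W}. Therefore both functors, the unit, the counit and the triangle identities descend to the localizations. The descended product functor is thus right adjoint to the diagonal $\cL\to\cL^I$, with counit given by the maps $L(\pr_i)$. This proves the theorem. Precomposing with $-\otimes\bbK$, which induces a functor equivalent to the identity of $\cL^I$, proves the corollary.
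\end{proof}

\begin{thebibliography}{CMR07}

\bibitem[AC]{AC}
B.~Abadie and G.~Corti\~nas. Homotopy invariance through small stabilizations. arXiv:1212.5901.

\bibitem[BD26]{BD26}
U.~Bunke and B.~D\"unzinger. Products in $KK$- and $E$-theory. arXiv:2609.04795, 2026.

\bibitem[BEL]{BEL}
U.~Bunke, A.~Engel, and M.~Land. A stable $\infty$-category for equivariant $KK$-theory. arXiv:2102.13372.

\bibitem[Bun24]{Bun24}
U.~Bunke. $KK$- and $E$-theory via homotopy theory. \emph{Orbita Math.}, 1(2):103--210, 2024.

\bibitem[CH90]{CH90}
A.~Connes and N.~Higson. D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante. \emph{C. R. Acad. Sci. Paris S\'er. I}, 311(2):101--106, 1990.

\bibitem[Cis19]{Cis19}
D.-C.~Cisinski. \emph{Higher categories and homotopical algebra}. Cambridge University Press, 2019.

\bibitem[CMR07]{CMR07}
J.~Cuntz, R.~Meyer, and J.~Rosenberg. \emph{Topological and bivariant $K$-theory}. Oberwolfach Seminars 36, Birkh\"auser, 2007.

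\bibitem[Cun87]{Cun87}
J.~Cuntz. A new look at $KK$-theory. \emph{$K$-Theory}, 1(1):31--51, 1987.

\bibitem[DE02]{DE02}
M.~Dadarlat and S.~Eilers. On the classification of nuclear $C^*$-algebras. \emph{Proc. London Math. Soc.}, 85:168--210, 2002.

\bibitem[DL94]{DL94}
M.~Dadarlat and T.~A.~Loring. $K$-homology, asymptotic representations, and unsuspended $E$-theory. \emph{J. Funct. Anal.}, 126:367--382, 1994.

\bibitem[GHT00]{GHT00}
E.~Guentner, N.~Higson, and J.~Trout. Equivariant $E$-theory for $C^*$-algebras. \emph{Mem. Amer. Math. Soc.}, 148(703), 2000.

\bibitem[Hig88]{Hig88}
N.~Higson. Algebraic $K$-theory of stable $C^*$-algebras. \emph{Adv. Math.}, 67:1--140, 1988.

\bibitem[Hig90]{Hig90}
N.~Higson. Categories of fractions and excision in $KK$-theory. \emph{J. Pure Appl. Algebra}, 65(2):119--138, 1990.

\bibitem[Kas88]{Kas88}
G.~G.~Kasparov. Equivariant $KK$-theory and the Novikov conjecture. \emph{Invent. Math.}, 91(1):147--201, 1988.

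\bibitem[LN18]{LN18}
M.~Land and T.~Nikolaus. On the relation between $K$- and $L$-theory of $C^*$-algebras. \emph{Math. Ann.}, 371:517--563, 2018.

\bibitem[Lur09]{Lur09}
J.~Lurie. \emph{Higher topos theory}. Princeton University Press, 2009.

\bibitem[Mar26]{Mar26}
D.~Mart\'inez. On the relation between the product of KK-groups and the KK-group of the product. arXiv:2606.20181, 2026.

\bibitem[RSW25]{RSW25}
M.~Ramzi, V.~Sosnilo, and C.~Winges. Every motive is the motive of a stable $\infty$-category. arXiv:2503.11338, 2025.

\bibitem[Uuy13]{Uuy13}
O.~Uuye. Homotopical algebra for $C^*$-algebras. \emph{J. Noncommut. Geom.}, 7(4):981--1006, 2013.

\bibitem[WY12]{WY12}
R.~Willett and G.~Yu. Higher index theory for certain expanders and Gromov monster groups, I. \emph{Adv. Math.}, 229(3):1380--1416, 2012.

\end{thebibliography}

\end{document}
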